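\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\p{\partial}
\def\f{\varphi}
\def\cG{{\cal G}}
\def\cJ{{\cal J}}
\def\Lie{\pounds}

\begin{document}

\title{Integrable Models of Dilaton Gravity\\ with Non-Minimal Scalar Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the restrictions that explicit (Darboux) integrability puts on 1+1 dimensional dilaton gravity with a nonzero potential and arbitrary couplings to any number of scalar fields. A Weyl transformation and a change of fields must remove the dilaton from the couplings, after which the potential must be an exponential polynomial in the dilaton. In particular, no spherical reduction with Einstein frame scalar matter and a nonzero potential is integrable in this sense. For one and two scalars we obtain all admissible couplings. We also extend the $N$-Liouville models by axion-like fields with curved kinetic terms, and solve the new models, together with their energy and momentum constraints, by quadratures.
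\end{abstract}

\section{Introduction}

Few theories of 1+1 dimensional gravity with propagating matter have a general solution in closed form. The CGHS model \cite{CGHS} and the two-exponential model \cite{F96} contain free scalars. Filippov's $N$-Liouville models \cite{F03,F05} contain any number of interacting scalars, and their constraints can be solved in terms of arbitrary chiral functions. Toda--Liouville models were added in \cite{Toda}.

All these theories have constant kinetic couplings $Z_n$ and depend exponentially, or linearly, on the dilaton. Dimensional reduction gives something different. The couplings are proportional to the dilaton, the potential contains its powers, and there are axion-like `$\sigma$-fields' whose couplings depend on the other scalars. In \cite{F03} such couplings could be treated only in dimension 0+1, and they were named, without proof, as the reason why the 1+1 dimensional theory is not integrable. On the other hand, Filippov and Ivanov \cite{FI} solved infinitely many models with dilaton dependent couplings, all with vanishing potential. To our knowledge, it has remained open which non-minimal couplings are possible when the potential is not zero.

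We study this question with no ansatz for the couplings or the potential, and with no bound on the number of fields or on the order of the integrals. Integrability is required only of solutions that satisfy the constraints. The result is that the dependence of the couplings on the dilaton can always be transformed away, and that the exponential dependence of the potential on the dilaton is then forced, up to polynomial factors. The dependence of the couplings on the matter fields is strongly restricted but need not be trivial. We use this freedom to construct a class of solvable theories that strictly contains the $N$-Liouville class.

Our main tool is the characteristic Lie algebra of Shabat, Yamilov, Leznov and Smirnov \cite{SY}. The new step is to study its invariant volume form. The building block of the new models is the non-Abelian $B_2$ Toda theory of Gervais and Saveliev \cite{GS}, whose general solution was given by Bilal \cite{Bilal}. What we add there is the coupling to gravity and the solution of the constraints.

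Section~2 defines the theories and their integrability. Section~3 proves the general theorem, and Section~4 applies it to dimensional reductions and other special cases. The new models are solved in Section~5. Section~6 lists what remains open.

\section{1+1 dimensional dilaton gravity and its chiral integrals}

We consider the Lagrangian
\be
{\cal L}=\sqrt{-g}\,\bigl[\,\f R+V(\f,\psi)-G_{mn}(\f,\psi)\,g^{ij}\p_i\psi^m\p_j\psi^n\bigr],
\label{L}
\ee
where $m,n=3,\dots,N$ and $N\ge3$. The functions $V$ and $G_{mn}$ are smooth, and $G_{mn}$ is positive definite, so there are no phantom fields. Abelian gauge fields are included in $V$ through their charges. The couplings of \cite{F03} are $Z_n=-G_{nn}$, with $G$ diagonal.

In the light cone metric $ds^2=-4e^F du\,dv$ the theory is a sigma model with a null Killing vector (cf.~\cite{Ts}). Its fields are $X^a=(\f,F,\psi^m)$, and its target metric and potential are
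\be
\cG=-d\f\,dF+G_{mn}\,d\psi^m d\psi^n,\qquad P=e^F V .
\label{target}
\ee
The equations of motion and the constraints read
\begin{align}
&\p_u\p_vX^a+\Gamma^a_{bc}\,\p_uX^b\p_vX^c=P^a\equiv\tfrac12\cG^{ab}\p_bP,
\label{eom}\\
&C_i\equiv\p_i^2\f+\cG_{ab}\,\p_iX^a\p_iX^b=0,\qquad i=u,v .
\label{con}
\end{align}
The symbols $\Gamma^a_{bc}$ are listed in the Appendix. In particular $\Gamma^\f_{bc}=\Gamma^a_{Fb}=0$, so $\p_u\p_v\f=-P$ and $\p_vC_u=\p_uC_v=0$.

Write $X_k=\p_u^kX$. The constraint $C_u=0$ gives
\be
\f_2=F_1\f_1-G_{mn}\psi_1^m\psi_1^n .
\label{phi2}
\ee
The independent data on a light ray are therefore $\f,\f_1$ and $F_k,\psi_k^m$ with $k\ge0$. We denote the space of these variables by $\cJ$ and the total $u$-derivative on it by $D$. Every function on $\cJ$ is taken to depend on finitely many variables.

By (\ref{eom}), the $v$-derivative of such a function is
\[
\p_v=(\p_vX^a)\,Y_a+Y_0 ,
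\]
where the vector fields $Y_a$, $Y_0$ on $\cJ$ satisfy $Y_aX^b=\delta_a^b$ and $Y_0X^b=0$. The values $\p_vX^a$ at a point are arbitrary, since $C_v=0$ only fixes $\p_v^2\f$. Hence $[\p_u,\p_v]=0$ gives
\be
[D,Y_c]=\omega^a_c\,Y_a,\qquad [D,Y_0]=-P^aY_a,\qquad
\omega^a_c\equiv\Gamma^a_{bc}X_1^b .
\label{DY}
\ee
These relations determine the $Y$'s. For example, $Y_cX_1^a=-\omega^a_c$ and $Y_0X_1^a=P^a$.

A {\it chiral integral} is a function $I$ with $Y_aI=Y_0I=0$, so that $\p_vI=0$ on all solutions. Then $DI$ is also an integral. The theory is {\it Darboux integrable} in an open region of $\cJ$ if, at each point, the differentials of the integrals span a subspace of codimension at most $d$, for some finite $d$. This holds when there are $N-1$ integrals which, after suitable differentiations, can be solved for the highest derivatives of $F$ and $\psi^m$. The same definition applies to a sigma model without gravity. By the symmetry $u\leftrightarrow v$, one chirality suffices.

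This is the kind of integrability found in \cite{F03}. If the fields $q_n$ obey Liouville equations, the required integrals are $(Dq_n)^2-2D^2q_n$, $n=2,\dots,N$.

\section{Couplings and potentials allowed by integrability}

{\bf Theorem.} {\it Let the theory (\ref{L}) be Darboux integrable in a region where $V\ne0$. Then the following holds near a generic point of that region.

(a) There is a function $w(\f,\psi)$ such that
\be
\p_\f G_{mn}=\nabla_m\nabla_nw,\qquad 4\,\p_\f w=G^{mn}\p_mw\,\p_nw,
\label{crit}
\ee
where $\nabla$ is the connection of $G$ at fixed $\f$. In terms of the metric $e^wg_{ij}$ and suitable fields $\chi^m(\f,\psi)$, the theory has the form (\ref{L}) with a dilaton independent coupling $\tilde G_{mn}(\chi)$ and the potential $\tilde V=e^{-w}V$.

(b) The sigma model with the metric $\tilde G$, without gravity or potential, is Darboux integrable. Moreover, $\tilde G$ is a steady gradient Ricci soliton: for some $\Phi(\chi)$,
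\be
\tilde R_{mn}+\tilde\nabla_m\tilde\nabla_n\Phi=0 .
\label{sol}
\ee

(c) The potential is a finite sum
\be
\tilde V=\sum_j\f^{k_j}e^{a_j\f}\,V_j(\chi),
\label{Vform}
\ee
with integers $k_j\ge0$ and possibly complex $a_j$. All $V_j$ are annihilated by a nonzero polynomial in $\Delta_\Phi=\tilde\nabla^2-\tilde\nabla\Phi\cdot\tilde\nabla$.

Conversely, if (\ref{crit}) has a solution and the sigma model with the metric $\tilde G$ is Darboux integrable, then so is the theory (\ref{L}) with $V=e^w$.}

\medskip
Here `generic' means belonging to an open dense subset. It is thus enough to prove the assertions on some open part of any given region, and we shrink the region whenever convenient. The idea is that the factor $e^F$ in $P$ gives a nonzero weight to a certain determinant, and the logarithmic derivative of that determinant is a covariantly constant covector.

\medskip\noindent
{\bf 1. Commutators.} Consider
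\begin{align*}
W_{a_1\dots a_k}&=[Y_{a_1},[\dots[Y_{a_{k-1}},Y_{a_k}]\dots]], & k&\ge1,\\
W^0_{a_1\dots a_k}&=[Y_{a_1},[\dots[Y_{a_k},Y_0]\dots]], & k&\ge0 .
\end{align*}
Let $E_0$ be the span of the $W$'s over functions, and $E_1$ the span of the $W$'s and $W^0$'s. All these fields annihilate the integrals, so at most $d$ of them are independent at any point. Ranks are lower semicontinuous. After shrinking the region, $E_0$ and $E_1$ therefore have constant ranks and are spanned by finitely many commutators. We may assume the same of the finitely many intermediate spans used below.

Since $\Gamma^\f_{bc}=0$, all of $E_0$ annihilates $\f_1$, whereas $Y_0\f_1=-P\ne0$. Hence
\[
\nu\equiv{\rm rank}\,E_1-{\rm rank}\,E_0\ \ge1 .
\]
Also $Y_F=\p/\p F$, and
\be
[Y_F,W]=0,\qquad [Y_F,W^0]=W^0 .
\label{weight}
\ee

Order the commutators as follows: first the $W$'s by increasing length, then the $W^0$'s by increasing length. The Jacobi identity and (\ref{DY}) give, by induction on $k$,
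\be
[D,W_{a_1\dots a_k}]=\sum_{i=1}^k\omega^b_{a_i}W_{a_1\dots b\dots a_k}
+\mbox{earlier terms},
\label{DW}
\ee
with $b$ in the $i$-th place, and the same formula for $W^0$. Indeed, every term in which a vector field differentiates $\omega^a_c$ or $P^a$ contains an earlier commutator. Thus, modulo earlier terms, $D$ acts as the covariant derivative along $X_1$. Both $E_0$ and $E_1$ are stable under commutation with $D$ and with the $Y_a$.

\medskip\noindent
{\bf 2. An invariant volume.} Let $E$ be $E_0$ or $E_1$. We construct a nowhere vanishing multivector $\Omega$ of top degree in $E$ whose Lie derivatives are
\be
\Lie_D\Omega=0,\qquad
\Lie_{Y_F}\Omega=\begin{cases}0,&E=E_0,\\ \nu\,\Omega,&E=E_1.\end{cases}
\label{vol}
\ee

Use the target frame $(\p_F,e_m,\p_\f)$, where the $e_m$ are $F$-independent, $G$-orthonormal combinations of the $\p/\p\psi^m$. Assign the degrees $0,1,2$ to $\p_F,e_m,\p_\f$. In this frame the connection does not raise the degree. Its degree preserving part is an antisymmetric rotation of the $e_m$.

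Contract the indices of the commutators with the frame vectors, and refine the above ordering by the total degree. This divides $E$ into finitely many layers. By (\ref{DW}), each layer is spanned, modulo the earlier ones, by fields $T_\alpha$ on which $[D,\cdot\,]$ acts through an antisymmetric matrix. The $T_\alpha$ need not be independent. In any case, $Q=\sum_\alpha T_\alpha\otimes T_\alpha$ is a positive definite, $D$-invariant symmetric tensor on the layer.

Choose a $Q$-orthonormal basis in each layer, and let $\Omega$ be the exterior product of all these fields. In this basis $[D,\cdot\,]$ is block triangular with antisymmetric diagonal blocks, so $\Lie_D\Omega=0$. By (\ref{weight}), $\Lie_{Y_F}Q=0$ on the layers of $E_0$ and $\Lie_{Y_F}Q=2Q$ on the others. This proves (\ref{vol}). It is here that the absence of phantoms is used.

\medskip\noindent
{\bf 3. A covector on the target.} Define $k_c$ by $\Lie_{Y_c}\Omega=k_c\Omega$. For $Y$ in $E$ and any function $z$ we have $\Lie_{zY}\Omega=z\Lie_Y\Omega-(Yz)\Omega$. Applying $[\Lie_D,\Lie_{Y_c}]=\Lie_{[D,Y_c]}$ to $\Omega$ therefore gives
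\[
Dk_c=\omega^a_ck_a-Y_a\omega^a_c .
\]
With $\kappa_c=k_c+\Gamma^a_{ac}$ and the identity (\ref{A1}), this becomes
\be
D\kappa_c-\omega^a_c\kappa_a=-{\cal R}_{bc}X_1^b,
\label{kap}
\ee
where ${\cal R}_{bc}$ is the Ricci tensor of $\cG$.

We claim that $\kappa$ depends only on $X$. Suppose that $s\ge1$ is the highest order of the derivatives of $F,\psi$ that occur in $\kappa$. Then $F_{s+1}$ and $\psi_{s+1}$ enter (\ref{kap}) only through $D\kappa_c$, with the coefficients $\p\kappa_c/\p F_s$ and $\p\kappa_c/\p\psi_s$. These must vanish, so $\kappa=\kappa(X,\f_1)$. By (\ref{phi2}), the only term of (\ref{kap}) quadratic in $\psi_1$ is now $-(\p\kappa_c/\p\f_1)\,G_{mn}\psi_1^m\psi_1^n$. It must vanish too, which proves the claim. The same argument shows that a function annihilated by $D$ is constant.

Since $X_1$ is arbitrary, (\ref{kap}) now says that
\be
\p_b\kappa_c-\Gamma^a_{bc}\kappa_a=-{\cal R}_{bc} .
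\label{kap2}
\ee
We have obtained two solutions, $\kappa^{(0)}$ from $E_0$ and $\kappa^{(1)}$ from $E_1$. Both are closed forms because ${\cal R}_{bc}$ is symmetric. Their $F$-components are $0$ and $\nu$.

\medskip\noindent
{\bf 4. Proof of (a) and (b).} The difference $\kappa^{(1)}-\kappa^{(0)}$ is covariantly constant and has the form $\nu\,d(F+w)$ with $w=w(\f,\psi)$. The $mn$ components of the Hessian of $F+w$ vanish, which is the first equation in (\ref{crit}). The squared norm of $d(F+w)$, equal to $G^{mn}\p_mw\p_nw-4\p_\f w$, is constant. Adding a multiple of $\f$ to $w$ makes it zero, which is the second equation.

Now let $w$ be any solution of (\ref{crit}). The second equation gives
\[
G_{mn}d\psi^md\psi^n+d\f\,dw=
G_{mn}\bigl(d\psi^m+\tfrac12\nabla^mw\,d\f\bigr)\bigl(d\psi^n+\tfrac12\nabla^nw\,d\f\bigr).
\]
This quadratic form is degenerate along the vector field $\p_\f-\frac12\nabla^mw\,\p_m$. By the first equation it is also invariant under that field. It therefore equals $\tilde G_{mn}(\chi)d\chi^md\chi^n$, where the $\chi^m$ are independent first integrals of the field. Thus
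\be
\cG=-d\f\,d(F+w)+\tilde G_{mn}(\chi)\,d\chi^md\chi^n,\qquad P=e^{F+w}\tilde V,
\label{split}
\ee
which proves (a). From now on we use the fields $\f$, $F+w$, $\chi$, and write $F$ for $F+w$.

Restricting $\kappa^{(0)}$ to fixed $\f$ and $F$ gives a form $d\Phi$, and (\ref{kap2}) becomes (\ref{sol}). The fields $Y_m$ now act only on the variables $\chi_k$, and they coincide with those of the pure sigma model. Freezing $\f,\f_1,F_k$ in the integrals of our theory gives integrals of that model, whose differentials still have finite codimension. This proves (b).

\medskip\noindent
{\bf 5. Proof of (c).} On the quotient $E_1/E_0$ define $\hat D=[D,\cdot\,]$ and $\hat Y_a=[Y_a,\cdot\,]$. By (\ref{DY}), $[\hat D,\hat Y_c]=\omega^a_c\hat Y_a$ and $\hat DY_0=0$. The kernel of $\hat D$ is preserved by $\hat Y_\f$, since now $\omega^a_\f=0$. It is also preserved by
\be
\hat\Delta=\tilde G^{mn}\bigl(\hat Y_m\hat Y_n-\Gamma^p_{mn}\hat Y_p-\p_m\Phi\,\hat Y_n\bigr).
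\label{lap}
\ee
This follows from (\ref{sol}), as shown in the Appendix.

Let $O$ be either $\hat Y_\f$ or $\hat\Delta$. The quotient has finite rank, so on a smaller region there is a relation
\[
O^sY_0=\sum_{j<s}z_j\,O^jY_0
\]
in which the $O^jY_0$ with $j<s$ are independent. Applying $\hat D$ gives $Dz_j=0$, so the $z_j$ are constants.

Evaluate this relation on $\f_1$. Since $E_0$ annihilates $\f_1$ and $Y_0\f_1=-e^F\tilde V$, we find that $\tilde V$ is annihilated by a nonzero polynomial in $\p_\f$ and by a nonzero polynomial in $\Delta_\Phi$. This is (c).

Finally, if $\tilde V=1$ in (\ref{split}), then $\p_u\p_vF=0$ and the $\chi^m$ obey the pure sigma model equations. The integral $F_1$, its derivatives, and the integrals of the sigma model then form a complete set. This proves the converse and completes the proof.

\section{High dimensional dilaton gravity and other special cases}

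{\bf Dimensional reductions.} Let $G_{mn}=z^2(\f)\,\hat G_{mn}(\psi)$. Then $\nabla$ does not depend on $\f$, and (\ref{crit}) gives $\nabla_m\nabla_nw=(z^2)'\hat G_{mn}$. The third covariant derivatives of $w$ vanish. Taking the Hessian of the second equation in (\ref{crit}), we find $2z^2(z^2)''=[(z^2)']^2$, that is, $z''=0$.

The spherical, pseudo-spherical and planar reductions of Einstein frame theories in Section~2 of \cite{F03} all have $z^2=\f$. Therefore {\it none of them is Darboux integrable if it contains a scalar field and its potential is not zero}. This holds in every dimension and for any choice of the scalar potential, the charges and the metric $\hat G$.

Replacing the factor $\f$ by a constant, as suggested in \cite{F03}, does not in general cure this. A solution of (\ref{sol}) satisfies $\Delta_\Phi\tilde R=-2\tilde R_{mn}\tilde R^{mn}$ \cite{Ham}. A metric of constant scalar curvature is thus allowed only if it is Ricci flat. This excludes the axion--dilaton metric $d\psi^2+e^{a\psi}d\sigma^2$ with $a\ne0$, and all curved symmetric spaces.

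\medskip\noindent
{\bf Couplings depending only on the dilaton.} If $G=G(\f)$, the first equation in (\ref{crit}) gives $w=\frac12G'_{mn}\psi^m\psi^n$ plus terms of lower degree in $\psi$. The quadratic part of the second equation is $2G''=G'G^{-1}G'$. A constant linear change of the $\psi^m$ makes $G$ the unit matrix and $G'$ diagonal at a point $\f_0$. The unique solution with these data is
\be
G_{mn}=z_m^2\,\delta_{mn},\qquad z_m=1+\ell_m(\f-\f_0),
\label{sq}
\ee
with constants $\ell_m$. Conversely, for (\ref{sq}) one may take $w=\sum\ell_mz_m(\psi^m)^2$ and $\chi^m=z_m\psi^m$, and then $\tilde G_{mn}=\delta_{mn}$. So {\it a theory with $G=G(\f)$ and $V\ne0$ is Darboux integrable if and only if $G$ has the form (\ref{sq}) and $e^{-w}V$ is an integrable potential for the minimally coupled fields $\chi^m$}.

The condition $V\ne0$ is essential. The model of \cite{FI} with one scalar, $G=\f^{-2}$ and $V=0$ is not of the form (\ref{sq}). Nevertheless, it has the integrals $\f_1$ and $\f^{-1}(\f_1^{-1}D)^2\psi$, which generate a complete set.

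\medskip\noindent
{\bf One and two scalars.} Call $G$ admissible if the theory is Darboux integrable for some $V\ne0$. For one scalar, $\tilde G$ is flat, so $G$ is admissible if and only if (\ref{crit}) has a solution.

For two scalars, (\ref{sol}) says that the Hessian of $\Phi$ is proportional to $\tilde G$. Where $\tilde G$ is curved, this implies, as is well known \cite{Ham}, that near a generic point $\tilde G=dr^2+h^2(r)d\sigma^2$ and $\Phi=\Phi(r)$, with $\Phi'=2qh$ for a constant $q$. Then (\ref{sol}) reads $h''/h=2qh'$, or
\be
h'=p+qh^2
\label{ric}
\ee
with another constant $p$. Up to constant rescalings and a shift of $r$, the curved solutions are
\be
h=\tanh r,\qquad \coth r,\qquad \tan r,\qquad 1/r .
\label{list}
\ee

Each of these sigma models is Darboux integrable. The vector $(\p_ur,\,h\p_u\sigma)$ is parallel along $v$. Its length is therefore an integral, and its angle $\vartheta$ satisfies $\p_v\vartheta=-h'\p_v\sigma$. Together with (\ref{ric}) and the equation $\p_u(h^2\p_v\sigma)+\p_v(h^2\p_u\sigma)=0$, this shows that $\p_u\vartheta+(p-qh^2)\p_u\sigma$ is a second integral. Hence {\it a coupling of two scalars is admissible if and only if (\ref{crit}) has a solution and $\tilde G$ is flat or is given by (\ref{list})}.

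Darboux integrable sigma models on surfaces, without gravity, were studied at low orders by Ream and by Clelland and Vassiliou. The latter noted that one of the metrics found is a Ricci soliton \cite{CV}. For related links between integrability and the Ricci flow see \cite{Luk}.

\section{Integrable dilaton gravity coupled to $\sigma$-fields}

We now show that curved couplings are compatible with potentials in which the matter fields really interact. Start from the data of a $K$-Liouville model \cite{F03}, $K\ge2$. These are linear combinations
\[
q_n\equiv2x_n=F+a_n\f+\sum_{m=3}^Ka_{mn}\psi_m,\qquad n=1,\dots,K,
\]
satisfying the pseudo-orthogonality conditions
\[
\sum_{k=3}^Ka_{km}a_{kn}-2(a_m+a_n)=\frac{4}{\gamma_n}\,\delta_{mn} .
\]
The conditions mean that $-d\f\,dF+\sum d\psi_m^2=\sum\gamma_ndx_n^2$. Contracting this with $\p_F$ once and twice gives
\be
\f=-\sum_n\gamma_nx_n,\qquad \sum_n\gamma_n=0 .
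\label{gam}
\ee
Exactly one $\gamma_n$ is negative, say $\gamma_1$.

Choose any subset ${\cal S}$ of $\{1,\dots,K\}$ and add two fields $r_n,\sigma_n$ for each $n\in{\cal S}$, so that $N=K+2|{\cal S}|$. Our models are
\begin{align}
{\cal L}=\sqrt{-g}\,\Bigl[\,\f R&+\sum_{n=1}^K\gamma_ng_n\,e^{q_n-F}c_n-\sum_{m=3}^K(\nabla\psi_m)^2\nonumber\\
&-\sum_{n\in{\cal S}}|\gamma_n|\bigl((\nabla r_n)^2+h_n^2(\nabla\sigma_n)^2\bigr)\Bigr].
\label{new}
\end{align}
The $g_n$ are arbitrary real constants, $c_n=1$ for $n\notin{\cal S}$, and for $n\in{\cal S}$
\be
\begin{array}{lll}
c_1=\cos2r_1,& h_1=\tan r_1;&\\[2pt]
c_n=\cosh2r_n,& h_n=\tanh r_n\ \mbox{ or }\ \coth r_n,& n\ge2 .
\end{array}
\ee
There are no phantoms. For empty ${\cal S}$ we recover \cite{F03}. Otherwise the target is curved, so no change of the fields makes the coupling minimal. The simplest example extends the model of \cite{F96}:
\[
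V=g_+e^{a\f}+g_-e^{-a\f}\cosh2r,\qquad
G=a^{-1}\bigl(dr^2+\tanh^2\!r\,d\sigma^2\bigr),\qquad a>0 .
\]

\medskip\noindent
{\bf Equations of motion.} Put $y_n=\epsilon_nr_n$, where $\epsilon_1=i$ and $\epsilon_n=1$ for $n\ge2$. In the light cone gauge the Lagrangian splits into $\sum\gamma_nL_n$. Omitting the index $n$ and denoting derivatives by subscripts,
\be
L=x_ux_v+y_uy_v+\tanh^2\!y\;\sigma_u\sigma_v+g\,e^{2x}\cosh2y .
\label{block}
\ee
For $n\notin{\cal S}$ one drops $y$ and $\sigma$. The $\coth$ case is described below. The Lagrangian (\ref{block}) is that of \cite{GS,Bilal}, and we need its solution in a form adapted to the constraints.

Let $\tau_k$ be the Pauli matrices and $\jmath=i\tau_2$. We work in the real algebra spanned by $1,\jmath,\epsilon\tau_1,\epsilon\tau_3$. It consists of the real $2\times2$ matrices for $\epsilon=1$ and of the quaternions for $\epsilon=i$. We write $\langle\cdot\rangle=\frac12{\rm tr}$. By the equation of motion of $\sigma$, there is a field $\tilde\sigma$ with
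\be
\tilde\sigma_u=\tanh^2\!y\;\sigma_u,\qquad \tilde\sigma_v=-\tanh^2\!y\;\sigma_v .
\label{dual}
\ee
Define
\be
H=e^x\,e^{\alpha\jmath}\,e^{y\tau_3}\,e^{\beta\jmath},\qquad
\alpha-\beta=\sigma,\quad \alpha+\beta=\tilde\sigma .
\label{H}
\ee
As checked in the Appendix, (\ref{dual}) says that $M\equiv H_uH^{-1}$ and $H^{-1}H_v$ are symmetric, and the equations of motion become
\be
\p_vM=g\,HH^T .
\label{mat}
\ee
The $\coth$ model is obtained from the same $H$ by taking $\tilde\sigma$, instead of $\sigma$, as the field. For $n\notin{\cal S}$ all the formulas hold with the number $H=e^x$.

Take invertible $b(u)$ and $\bar b(v)$ such that $\rho=b^{-1}b'$ and $\bar\rho=\bar b^{-1}\bar b'$ are symmetric. The solution, a case of the Leznov--Saveliev construction \cite{LS}, is
\be
H=b^T\bigl(1-g\bar BB\bigr)^{-1}\bar b,\qquad
B=\int_0^ubb^Tdu,\quad \bar B=\int_0^v\bar b\bar b^Tdv .
\label{gen}
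\ee
To verify it, put $S=(1-g\bar BB)^{-1}$. Both $S\bar B$ and $BS$ are symmetric, and
\[
M=\rho+\Pi,\qquad \Pi\equiv g\,b^TS\bar Bb,\qquad
H^{-1}H_v=\bar\rho+g\,\bar b^TBS\bar b .
\]
The symmetry conditions follow. Next, $\p_v(S\bar B)=S\bar b\bar b^TS^T$, which gives (\ref{mat}).

Every local solution has this form. Indeed, choose $b$ and $\bar b$ so that $H(u,0)=b^T(u)\bar b(0)$ and $H(0,v)=b^T(0)\bar b(v)$. Then $\rho$ and $\bar\rho$ are symmetric, and (\ref{gen}) coincides with the given solution by uniqueness in the Goursat problem for (\ref{mat}).

\medskip\noindent
{\bf Constraints.} Since $\Pi_u=\rho\Pi+\Pi\rho+\Pi^2$, the matrix
\be
U\equiv M^2-M_u=\rho^2-\rho'
\label{U}
\ee
depends only on $u$. Its normalized trace is $\langle U\rangle=x_u^2+y_u^2+\tanh^2\!y\,\sigma_u^2-x_{uu}$. By (\ref{gam}),
\be
C_u=\sum_n\gamma_n\langle U_n\rangle=\sum_n\gamma_n\langle\rho_n^2-\rho_n'\rangle .
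\label{Cu}
\ee

For $n\in{\cal S}$ write
\be
b_n=e^{\xi_n}\,e^{\theta_n\jmath}\,e^{\epsilon_ns_n\tau_3}\,e^{\hat\theta_n\jmath},\qquad
\hat\theta_n=-\int\theta_n'\cosh(2\epsilon_ns_n)\,du .
\label{b}
\ee
The last relation is exactly the condition that $\rho_n$ be symmetric. Then
\[
\langle\rho_n\rangle=\xi_n',\qquad \langle\rho_n^2\rangle=\xi_n'^{\,2}+t_n,\qquad
t_n\equiv\epsilon_n^2s_n'^{\,2}+\theta_n'^{\,2}\sinh^2(2\epsilon_ns_n).
\]
For $n\notin{\cal S}$ put $b_n=e^{\xi_n}$ and $t_n=0$.

Following the idea of \cite{F03}, write $\xi_n'=\mu_n+\eta$ with $\mu_1=0$. Because $\sum\gamma_n=0$, the terms $\eta^2$ and $\eta'$ drop out of (\ref{Cu}). The constraint is then solved by
\be
\xi_n'=\mu_n+\frac{\sum_m\gamma_m\,(\mu_m'-\mu_m^2-t_m)}{2\sum_m\gamma_m\mu_m} .
\label{xi}
\ee
The constraint $C_v=0$ is solved by the same formulas for the $\bar b_n$.

Equations (\ref{gen}), (\ref{b}) and (\ref{xi}) express the solution by quadratures through $2N-2$ arbitrary chiral functions, namely $\mu_n$ ($n\ge2$), $s_n$, $\theta_n$ and their barred partners. The denominator in (\ref{xi}) equals $-2\p_u\f(u,0)$. Also, $b_n(0)$ may be chosen generic, so that the parameters in (\ref{b}) are smooth. We therefore obtain {\it every} solution near any point at which $\p_u\f\,\p_v\f\ne0$.

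These models are Darboux integrable in the sense of Section~2. The integrals are $\langle U_n\rangle$ for $n\ge2$ and, for $n\in{\cal S}$, the modulus of the traceless part of $U_n$ and the derivative of its polar angle. The latter is local because $\alpha_u$ is. Where the moduli do not vanish, these $N-1$ integrals and their derivatives can be solved for the highest derivatives of $F,\psi_m,r_n,\sigma_n$.

\medskip\noindent
{\bf Horizons.} Constant $b_n$ and $\bar b_n$ satisfy (\ref{Cu}) and its partner identically. They give
\be
e^{x_n\pm y_n}=\frac{k_{n\pm}}{1-g_nk_{n\pm}^2\,uv},\qquad \sigma_n={\rm const},
\ee
where the $k_{n\pm}$ are the values at $uv=0$. These solutions are invariant under $u\to\lambda u$, $v\to v/\lambda$ and have a regular bifurcate horizon at $uv=0$. The dilaton and the scalars may take arbitrary values on it. One constant is removed by rescaling $uv$, so the family has $N-1$ parameters, as in the $N$-Liouville case.

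\section{Discussion and outlook}

The dilaton independent couplings and the exponential potentials of \cite{F03} were introduced as a way of approximating realistic theories. We have shown that, for $V\ne0$, they are necessary for Darboux integrability, up to a change of variables and polynomial factors. The third assumption of \cite{F03}, that the matter metric is flat, is not necessary, and the models (\ref{new}) remove it. For small $r$ and $\sigma$ periodic, the pair $(r,\sigma)$ with $h=\tanh r$ or $\tan r$ is an ordinary complex scalar. These models thus allow an exact study of self-interacting matter with a conserved current falling into a black hole.

Three limitations should be stated. First, the theorem is local and concerns Darboux integrability. It does not exclude integrability by the inverse scattering method, which is known for planar reductions with $V=0$. Second, (\ref{Vform}) is a necessary condition and not a list of the integrable potentials. Third, for three or more scalars the theorem identifies the admissible couplings with Darboux integrable sigma models without gravity, but we have not listed those models.

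\section{Appendix}

The nonzero Christoffel symbols of (\ref{target}) are
\[
\Gamma^F_{mn}=\p_\f G_{mn},\qquad \Gamma^m_{\f n}=\tfrac12G^{mp}\p_\f G_{pn},
\]
and the symbols $\Gamma^m_{np}$ of $G$ at fixed $\f$. Also $\cG^{\f F}=-2$. Our curvature convention is
\[
R^a{}_{cbd}=\p_b\Gamma^a_{dc}-\p_d\Gamma^a_{bc}+\Gamma^a_{be}\Gamma^e_{dc}-\Gamma^a_{de}\Gamma^e_{bc},
\qquad R_{cd}=R^a{}_{cad} .
\]
From $Y_bX_1^a=-\omega^a_b$ we obtain
\be
Y_b\,\omega^a_c=\p_b\Gamma^a_{dc}X_1^d-\Gamma^a_{ec}\,\omega^e_b .
\label{A0}
\ee
Its trace is the identity used in (\ref{kap}):
\be
Y_a\omega^a_c={\cal R}_{bc}X_1^b+D\Gamma^a_{ac}-\omega^e_c\,\Gamma^a_{ae} .
\label{A1}
\ee

To check the property of (\ref{lap}), let $\hat DT=0$ and put
\[
T_n=\hat Y_nT,\qquad T_{mn}=\hat Y_mT_n-\Gamma^p_{mn}T_p .
\]
Then $\hat DT_n=\omega^p_nT_p$, and (\ref{A0}) gives
\[
\hat DT_{mn}=\omega^p_mT_{pn}+\omega^p_nT_{mp}+\tilde R^p{}_{nmq}\,\chi_1^q\,T_p .
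\]
Contracting with $\tilde G^{mn}$, we find $\hat D(\tilde G^{mn}T_{mn})=-\tilde R^p_q\chi_1^qT_p$. By (\ref{sol}), $\hat D(\tilde\nabla^p\Phi\,T_p)$ has the same value. Hence $\hat D\hat\Delta T=0$.

Finally, for the matrix (\ref{H}) we have
\[
M=x_u+(\alpha_u+\beta_u\cosh2y)\,\jmath
+e^{\alpha\jmath}\bigl(y_u\tau_3+\beta_u\sinh2y\;\tau_1\bigr)e^{-\alpha\jmath},
\]
and the antisymmetric part of $H^{-1}H_v$ is $(\beta_v+\alpha_v\cosh2y)\jmath$. The vanishing of both antisymmetric parts is (\ref{dual}). It implies
\[
\beta_u=-\frac{\sigma_u}{2\cosh^2y},\qquad \alpha_v=\frac{\sigma_v}{2\cosh^2y}.
\]
Using $[\jmath,\tau_3]=-2\tau_1$, $[\jmath,\tau_1]=2\tau_3$ and $HH^T=e^{2x}e^{\alpha\jmath}e^{2y\tau_3}e^{-\alpha\jmath}$, the components of (\ref{mat}) are
\begin{gather*}
x_{uv}=ge^{2x}\cosh2y,\qquad
y_{uv}+2\alpha_v\beta_u\sinh2y=ge^{2x}\sinh2y,\\
(\beta_u\sinh2y)_v=2\alpha_vy_u .
\end{gather*}
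These are the Euler--Lagrange equations of (\ref{block}). In terms of $\tilde\sigma$ one has $\beta_u=-\tilde\sigma_u/(2\sinh^2y)$ and $\alpha_v=-\tilde\sigma_v/(2\sinh^2y)$. The same three equations are then those of the $\coth$ model, and $\tanh^2\!y\,\sigma_u^2=\coth^2\!y\,\tilde\sigma_u^2$ in $\langle U\rangle$.

\end{document}
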